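\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\geh}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\sigD}{\mathfrak{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sr}{\mathsf{s}}
\newcommand{\cyc}{\mathsf{c}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof for KR crystals]
{Kirillov--Reshetikhin crystals of nonexceptional type: a short proof of the combinatorial models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fourier, Okado and Schilling that their combinatorial
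crystals are the Kirillov--Reshetikhin crystals of nonexceptional type. For types $D_n^{(1)}$,
$B_n^{(1)}$, $A_{2n-1}^{(2)}$ the diagram automorphism is determined by one inequality for weights,
which becomes an equality when summed. For types $C_n^{(1)}$, $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$ a
single induction shows both that the model is well defined and that it is correct.
\end{abstract}

\maketitle

\section{Introduction}

Let $\geh$ be an affine Lie algebra of nonexceptional type, and let $\geh_0$ be the simple Lie algebra
left after deleting the node $0$. The Kirillov--Reshetikhin (KR) modules $W^{(r)}_s$ are
finite-dimensional $U_q'(\geh)$-modules labeled by a node $r\ne0$ and an integer $s\ge1$. Hatayama
et al.~\cite{HKOTT,HKOTY} predicted that each of them has a crystal basis $B^{r,s}$. This was
established in~\cite{KMN} for type $A_{n-1}^{(1)}$, and by Okado and Schilling~\cite{OS} for the types in
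Table~\ref{tab:types}.

The decomposition of $B^{r,s}$ under $\geh_0$ is known, so the tableaux of Kashiwara and
Nakashima~\cite{KN} describe all arrows except those of color $0$. Rules for the $0$-arrows were
given by Shimozono~\cite{Sh} for type $A_{n-1}^{(1)}$, by Schilling~\cite{S} for types $D_n^{(1)}$,
$B_n^{(1)}$, $A_{2n-1}^{(2)}$ away from the spin nodes, and by Fourier, Okado and Schilling~\cite{FOS} in
general. We write $V^{r,s}$ for the resulting combinatorial crystal.

\begin{table}[ht]
\[
\begin{array}{ll|c|c|c|l|c}
\geh&&\geh_0&-\alpha_0&\alpha_n&\text{piece}&\text{exceptional nodes}\\ \hline
D_n^{(1)}&(n\ge4)&D_n&\epsilon_1+\epsilon_2&\epsilon_{n-1}+\epsilon_n&\text{vertical domino}&n-1,\ n\\
B_n^{(1)}&(n\ge3)&B_n&\epsilon_1+\epsilon_2&\epsilon_n&\text{vertical domino}&\\
A_{2n-1}^{(2)}&(n\ge3)&C_n&\epsilon_1+\epsilon_2&2\epsilon_n&\text{vertical domino}&\\
C_n^{(1)}&(n\ge2)&C_n&2\epsilon_1&2\epsilon_n&\text{horizontal domino}&n\\
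D_{n+1}^{(2)}&(n\ge2)&B_n&\epsilon_1&\epsilon_n&\text{box}&n\\
A_{2n}^{(2)}&(n\ge2)&C_n&\epsilon_1&2\epsilon_n&\text{box}&
\end{array}
\]
\caption{\label{tab:types}Dynkin data}
\end{table}

Our aim is a new proof of the main result of~\cite{FOS}.

\begin{theorem}[{\cite[Theorem 1.1]{FOS}}] \label{thm:main}
Let $\geh$ be of type $A_{n-1}^{(1)}$ or of one of the types in Table~\ref{tab:types}. For all $r$ and $s$,
the crystal $V^{r,s}$ is well defined and $V^{r,s}\cong B^{r,s}$ as $\geh$-crystals.
\end{theorem}

The proof in~\cite{FOS,OS} first analyzes the model in detail and then shows that the model is the only
crystal with its branching properties. The analysis rests on Schilling's rule for $e_1$ on pairs of
$\pm$-diagrams \cite[Lemma 5.1]{S}. It also needs the commutation of $e_0$ and $e_1$ in the model, a
classification of $\{1,\dots,n-1\}$-lowest tableaux, a doubling rule for $\pm$-diagrams, and
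bracketing formulas for $\vp_0$. We use none of these. Our inputs are the definitions of the models,
the existence and character of $B^{r,s}$, and standard facts on crystal bases.

For types $D_n^{(1)}$, $B_n^{(1)}$, $A_{2n-1}^{(2)}$ we argue directly in $B^{r,s}$. The operators $f_0$
and $f_1$ commute, and both raise the second coordinate of the weight, which is at most $s$. Hence
\[
	\vp_0(b)+\vp_1(b)\le s-\wt_2(b).
\]
On suitable elements Schilling's involution attains this bound. Summing over these elements forces
the true diagram automorphism to attain it as well, and this identifies the two maps.

For types $C_n^{(1)}$, $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$ we compare two embeddings of $B^{r,s}$ into a
folded crystal. Comparing two partial isomorphisms by means of commuting operators is the method
of \cite[Section 6]{KMOY} and \cite{OS,FOS}; see \cite{JS,JaS} for later reconstruction arguments. Our
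induction variable is that of \cite[Theorem 5.7]{FOS}. The new point is to examine only extremal
elements and to treat the two ends of the Dynkin diagram symmetrically. For $r<n$ no formula for
$e_0$ is then needed. The case $r=n$ of type $A_{2n}^{(2)}$ takes one short computation in the module,
which also settles a point that the argument of~\cite{FOS} does not cover (Remark~\ref{rem:gap}). For
type $A_{n-1}^{(1)}$ and for the exceptional nodes the known weight arguments \cite{Sh,FOS} are already
short, and we include them for completeness.

\subsection*{Organization}
Section~\ref{sec:review} lists the facts that we quote. Section~\ref{sec:classical} proves three lemmas
on classical crystals, and Section~\ref{sec:models} recalls the models. Theorem~\ref{thm:main} is proved
in Section~\ref{sec:proof} for nonexceptional nodes and in Section~\ref{sec:exceptional} for exceptional
ones.

\section{Background on crystals}
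\label{sec:review}

\subsection{Regular crystals}
Outside type $A_{n-1}^{(1)}$ we put $I=\{0,\dots,n\}$, $I_k=I\setminus\{k\}$, $J=\{1,\dots,n-1\}$ and
$J'=\{2,\dots,n\}$. Weights are taken modulo $\delta$ and written in the basis
$\epsilon_1,\dots,\epsilon_n$. Thus $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i\in J$, and $\alpha_0,\alpha_n$
are as in Table~\ref{tab:types}. We write $\wt_j(b)$ for the $j$-th coordinate of $\wt(b)$, and
$|\mu|=\sum_j\mu_j$. Exponents inside a weight denote repetition. The highest weight $\geh_0$-crystal
$B(\La)$ has highest element $u_\La$, and $\varpi_r$ is the $r$-th fundamental weight of $\geh_0$.

For $K\subset I$, the terms $K$-component, $K$-highest and $K$-lowest refer to the arrows with colors
in $K$. A finite crystal is \emph{regular} if, for each $K\subsetneq I$, these arrows form the crystal of a
finite-dimensional $U_q(\geh_K)$-module. That $K$-crystal is then determined up to isomorphism by
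the character. Regular crystals have the following standard properties; see~\cite{Ka02} for background.
\begin{itemize}
\item[(R1)] If $i\ne j$ and $e_ib\ne\emptyset$, then $\ve_j(e_ib)\ge\ve_j(b)$ and
$\vp_j(e_ib)\le\vp_j(b)$. If $i,j$ are not adjacent, equality holds and $e_i,f_i$ commute with $e_j,f_j$.
\item[(R2)] The Weyl group acts, the simple reflection $\sr_i$ reversing each $i$-string.
\item[(R3)] If $\sr_{i_1}\cdots\sr_{i_N}$ is a reduced word for the longest element of the Weyl group of
$K\subsetneq I$, then $e_{i_1}^{\max}\cdots e_{i_N}^{\max}b$ is $K$-highest and
$f_{i_1}^{\max}\cdots f_{i_N}^{\max}b$ is $K$-lowest.
\end{itemize}
We put $\cyc=\sr_1\sr_2\cdots\sr_{n-1}$, so that $\cyc\mu=(\mu_n,\mu_1,\dots,\mu_{n-1})$.

\subsection{KN tableaux}
A Kashiwara--Nakashima (KN) tableau~\cite{KN} is written as the product of its columns from left to
right, each column being listed from bottom to top. It is read starting from the rightmost column,
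each column from bottom to top. For $i\in J$, the letters $i,\ol{i+1}$ contribute $+$ to the
$i$-signature and the letters $i+1,\ol{i}$ contribute $-$. For $i=n$ in type $C_n$, the letters $n$ and
$\ol n$ contribute $+$ and $-$. Canceling adjacent pairs $+-$ leaves $-^{\ve_i}+^{\vp_i}$. The
operator $f_i$ acts at the first remaining $+$, by $i\mapsto i+1$, $\ol{i+1}\mapsto\ol i$ or
$n\mapsto\ol n$. In particular:
\begin{itemize}
\item[(R4)] If every column has $\ve_i=0$, then $\sr_i$ acts on each column separately, as $f_i^{\max}$.
\end{itemize}

\subsection{Similarity and folding}
We quote two results on finite types \cite[Theorems 3.1 and 5.1]{Ka96}; see also~\cite{NS} for the second.
\begin{itemize}
\item[(S)] Let $X=B_n$ or $C_n$. Put $m_i=2$ for $1\le i\le n$, except that $m_n=1$ for $X=B_n$. There
is a unique injection $S:B_X(\La)\to B_{C_n}(2\La)$ that doubles weights, multiplies $\ve_i,\vp_i$ by
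$m_i$, and satisfies $Se_i=e_i^{m_i}S$ and $Sf_i=f_i^{m_i}S$. It commutes with the Weyl group.
\item[(F)] Let $\sigma$ be a permutation of a highest weight crystal of type $D_{n+1}$ that exchanges
the operators $e',e''$ of the two spin nodes and commutes with the other operators. Its fixed points,
with $e'e''$ replacing $e'$ and $e''$, form a highest weight crystal of type $C_n$.
\end{itemize}

\subsection{KR crystals}
By \cite{KMN} and \cite[Theorem 1.1]{OS}, the module $W_s^{(r)}$ has a crystal basis, whose vectors are
defined up to sign. Hence $B^{r,s}$ is regular. Its decomposition as a $\geh_0$-crystal is as follows
\cite{Ch,HKOTT,H}. In type $A_{n-1}^{(1)}$ and at exceptional nodes, $B^{r,s}\cong B(s\varpi_r)$.
Otherwise
\begin{equation} \label{eq:decomp}
	B^{r,s}\cong\bigoplus_\La B(\La),
\end{equation}
where $\La$ runs once over the shapes obtained from the rectangle $s\varpi_r$ by removing pieces of
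the kind listed in Table~\ref{tab:types}. The rectangle is $(s^r)$, except that it is $((s/2)^n)$ for $r=n$
in type $B_n^{(1)}$. No coordinate of a weight exceeds the width of the rectangle in absolute value.
We call this the \emph{weight bound}.

In type $A_{2n}^{(2)}$ we also use the decomposition under $I_n$, which has type $B_n$. It is given
by~\eqref{eq:decomp} with horizontal dominoes as pieces \cite[Section 6.2]{HKOTT},
\cite[Theorem 9.2]{H}.

\section{Properties of classical crystals}
\label{sec:classical results}\label{sec:classical}

\subsection{Two lemmas from rank two}

\begin{lemma} \label{lem:A2}
Let $1\le j<n$, and let $b$ be a $\{2,\dots,j\}$-highest element of a regular crystal. Then
\[
	\ve_1(\sr_2\cdots\sr_jb)=\ve_j(e_{j-1}^{\max}\cdots e_1^{\max}b).
\]
\end{lemma}

\begin{proof}
The case $j=1$ is trivial. For $j=2$, view $b$ as a semistandard tableau of type $A_2$ with two rows.
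Since $\ve_2(b)=0$, the rows are $1^a2^c$ and $2^d3^k$ with $k\le c$. Then $\sr_2b$ has rows
$1^a2^k3^{c-k}$ and $3^{d+k}$, while $e_1^{\max}b$ has rows $1^{a+c}$ and $2^d3^k$. Both sides
equal $k$.

For $j>2$, the element $b'=\sr_3\cdots\sr_jb$ arises from $b$ by applying $f_3,\dots,f_j$, so
$\ve_2(b')=0$ by (R1). Hence
$\ve_1(\sr_2b')=\ve_2(e_1^{\max}b')=\ve_2(\sr_3\cdots\sr_je_1^{\max}b)$. Now apply induction, with
indices shifted by one, to the $\{3,\dots,j\}$-highest element $e_1^{\max}b$.
\end{proof}

\begin{lemma} \label{lem:C2}
In type $B_2$ or $C_2$, let $z\in B(\La)$ satisfy $\wt_2(z)=\La_1$. If $y=f_2^kz$ satisfies
$\wt_1(y)\le\wt_2(y)$, then $\vp_1(y)=0$.
\end{lemma}

\begin{proof}
By (S) we may assume that the type is $C_2$. Every column of $z$ contains $2$ but not $\ol2$, so it
is $(1,2)$, $(2,\ol1)$ or $(2)$. The operator $f_2^k$ replaces $2$ by $\ol2$ in the $k$ rightmost
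columns. After cancellation within columns, these contribute only $+$ to the $1$-signature, and the
other columns, which are read later, contribute only $-$. So one of $\ve_1(y),\vp_1(y)$ vanishes, and
$\vp_1(y)\le\ve_1(y)$ by hypothesis.
\end{proof}

\subsection{Branching and $\pm$-diagrams}
Let $\La$ be a partition with at most $n$, $n-1$, $n-2$ rows in type $C_n$, $B_n$, $D_n$, respectively.
A \emph{$\pm$-diagram} $P$ is a chain of partitions $\la\subset\nu\subset\La$ in which $\la$ has fewer
than $n$ rows and $\nu/\la$, $\La/\nu$ are horizontal strips. These strips are filled with $+$ and $-$,
respectively. We call $\la$ and $\La$ the inner and outer shape. Let $p_j=\nu_j-\la_j$ be the number of
$+$ in row $j$, and let $M$ be the total number of $-$.

The models are defined through a bijection $\Phi$ from the $\pm$-diagrams of outer shape $\La$ to the
$J'$-highest elements of $B(\La)$ \cite[Section 4.2]{S}, \cite[Section 3.2]{FOS}. It satisfies
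\begin{equation} \label{eq:wtPhi}
	\wt\Phi(P)=(p_1+\dots+p_n-M,\ \la_1,\dots,\la_{n-1}).
\end{equation}
We recall the tableau $\Phi(P)$. A column with a $+$ in row $n$ is filled with $(1,\dots,n)$, and is
set aside together with its sign. The other columns are cut into \emph{blocks}. Each cell containing
$-$ is a block, to which we assign the size $g=n-1$. Each nonempty column of $\nu$ is a block, whose
size $g$ is its height. List the blocks in the reverse of the reading order. Give the $k$-th block the
label $h$ if the $k$-th $+$ from the left lies in row $h$, and the label $h=0$ if there is no $k$-th $+$.
A cell containing $-$ is then filled with $\ol{h+1}$, and a column of $\nu$ is filled with
$\{1,\dots,g+1\}\setminus\{h+1\}$.

The labels weakly increase in reading order. Moreover $h\le g$, since the $k$-th block lies weakly
to the left of the $k$-th $+$.

\begin{lemma} \label{lem:pm}
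For $1\le j<n$ we have $\vp_1(\sr_2\cdots\sr_j\Phi(P))=p_1+\dots+p_j$.
\end{lemma}

\begin{proof}
We claim that $e_{j-1}^{\max}\cdots e_1^{\max}$ replaces each label $h$ by $\max(h,\min(j-1,g))$. This
is clear for $j=1$. Assume it for $j$, and consider the $j$-signature of the result. A block of size
$g<j$ has become $(1,\dots,g)$ and contributes nothing. A block of size $g\ge j$ and original label $h$
contributes $-$ if $h<j$, contributes $+$ if $h=j$, and contributes nothing if $h>j$. Every $-$ precedes
every $+$, so nothing cancels. Thus $e_j^{\max}$ raises the label to $j$ on exactly the blocks with
$h<j\le g$, which proves the claim for $j+1$.

There are $M+\nu_j-p_n$ blocks with $g\ge j$, and $p_j+\dots+p_{n-1}$ of them have $h\ge j$. By
Lemma~\ref{lem:A2}, the element $y=\sr_2\cdots\sr_j\Phi(P)$ therefore has
\[
	\ve_1(y)=M+\la_j-(p_{j+1}+\dots+p_n).
\]
By \eqref{eq:wtPhi}, $\vp_1(y)-\ve_1(y)=p_1+\dots+p_n-M-\la_j$. Add the two equations.
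\end{proof}

\section{The combinatorial crystals}
\label{sec:models}

We recall $V^{r,s}$ for nonexceptional $r$ from \cite[Section 4]{FOS}. As a $\geh_0$-crystal it is by
definition the same multiplicity-free sum as $B^{r,s}$, and we identify the two. Theorem~\ref{thm:main}
then says that the operator $e_0$ of $B^{r,s}$ obeys the rules below. In each case $f_0$ is the
partial inverse of $e_0$.

\subsection{Type $A_{n-1}^{(1)}$}
Here $e_0=\pr^{-1}e_1\pr$. The promotion $\pr$ of a rectangular tableau deletes the letters $n$, slides
the other letters outward by jeu de taquin, increases them by one, and fills the vacated cells with $1$.

\subsection{Types $D_n^{(1)}$, $B_n^{(1)}$, $A_{2n-1}^{(2)}$}
\label{subsec:model DBA}
Exclude for the moment $r=n$ in type $B_n^{(1)}$. Let $\PP_\la$ be the set of $\pm$-diagrams with inner
shape $\la$ whose outer shape occurs in~\eqref{eq:decomp}. Put $\la_0=s$. For $1\le j\le r$ there are
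$\la_{j-1}-\la_j$ columns of inner height $j-1$. If $j\equiv r\pmod 2$, each of them carries exactly one
sign. Otherwise each carries both signs or none. So $P\mapsto(p_1,\dots,p_r)$ identifies $\PP_\la$ with
the set of integer vectors satisfying $0\le p_j\le\la_{j-1}-\la_j$, and
\begin{equation} \label{eq:wt1}
	\wt_1\Phi(P)=\sum_{1\le j\le r,\ j\equiv r\ (2)}\bigl(2p_j-(\la_{j-1}-\la_j)\bigr).
\end{equation}
In these coordinates Schilling's involution of $\PP_\la$ is
\begin{equation} \label{eq:sigD}
	\sigD:\ p_j\longmapsto \la_{j-1}-\la_j-p_j\qquad(1\le j\le r).
\end{equation}
Let $\sigma$ be the involution of $V^{r,s}$ that commutes with $e_i,f_i$ for $i\in J'$ and satisfies
$\sigma\Phi(P)=\Phi(\sigD P)$. The rule is $e_0=\sigma e_1\sigma$.

For $r=n$ in type $B_n^{(1)}$, the map $S$ of (S) embeds the $\geh_0$-crystal $V^{n,s}$ into the crystal
$V^{n,s}$ of type $A_{2n-1}^{(2)}$. The rule is $Se_0=e_0^2S$.

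\subsection{Types $C_n^{(1)}$, $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$}
For $1\le r\le n$, let $Y^{r,s}$ be the set of fixed points of $\sigma$ in the crystal $V^{r,s}$ of type
$A_{2n+1}^{(2)}$. Marking the operators of that crystal by hats, put
\[
	e_0=\hat e_0\hat e_1,\qquad e_i=\hat e_{i+1}\quad(1\le i\le n).
\]
The first coordinate of the weight of a fixed point is zero, and we drop it. In type $C_n^{(1)}$ the
model is $V^{r,s}=Y^{r,s}$. In types $D_{n+1}^{(2)}$ and $A_{2n}^{(2)}$, the map $S$ embeds the
$\geh_0$-crystal $V^{r,s}$ into $Y^{r,2s}$, and the rule is $Se_0=e_0S$.

The required decomposition of $Y^{r,s}$ is checked in Lemma~\ref{lem:Y}. The rules involving $S$ make
sense only if the image of $S$ is stable under the relevant $0$-operators. We do not assume this; it
follows once the rules are proved for $B^{r,s}$.

\section{Identification with the KR crystals}
\label{sec:proof}

Throughout this section $B=B^{r,s}$ and $r$ is nonexceptional.

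\subsection{Identification for type $A_{n-1}^{(1)}$}

\begin{theorem} \label{thm:A}
In type $A_{n-1}^{(1)}$ we have $e_0=\pr^{-1}e_1\pr$ on $B$.
\end{theorem}

\begin{proof}
The character of $B$ is invariant under $\cyc$. By regularity there is a permutation $\tau$ of $B$ that
acts on weights by $\cyc$ and satisfies $\tau e_i=e_{i+1}\tau$ for $0\le i\le n-2$. Promotion acts on
weights in the same way. It satisfies the same relations for $1\le i\le n-2$, because jeu de taquin
commutes with crystal operators. The $\{1,\dots,n-2\}$-highest elements of $B(s\varpi_r)$ have distinct
weights, so $\tau=\pr$.
\end{proof}

\subsection{Identification for types $D_n^{(1)}$, $B_n^{(1)}$, $A_{2n-1}^{(2)}$}
Let $\iota$ change the sign of the first coordinate of a weight. It exchanges $\alpha_0$ and $\alpha_1$
and fixes the other simple roots. It also preserves the character of $B$: it lies in the Weyl group for
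$B_n$ and $C_n$, and for $D_n$ every $\La$ in~\eqref{eq:decomp} has $\La_n=0$. By regularity there is a
permutation $\tau$ of $B$ with
\begin{equation} \label{eq:tau}
	\wt\circ\,\tau=\iota\circ\wt,\qquad \tau e_1=e_0\tau,\qquad \tau e_i=e_i\tau\quad(i\in J').
\end{equation}

\begin{theorem} \label{thm:DBA}
Suppose that $r<n$ if the type is $B_n^{(1)}$. Then $\tau=\sigma$, and hence $e_0=\sigma e_1\sigma$ on $B$.
\end{theorem}

\begin{proof}
Through $\Phi$, the map $\tau$ permutes each set $\PP_\la$. We must show that $\tau P=\sigD P$. Put
$\pi_j(P)=p_1+\dots+p_j$, let $1\le j\le\min(r,n-1)$, and consider
\[
	y=\tau\bigl(\sr_2\cdots\sr_j\Phi(P)\bigr)=\sr_2\cdots\sr_j\Phi(\tau P).
\]
By Lemma~\ref{lem:pm} and~\eqref{eq:tau}, we have $\vp_0(y)=\pi_j(P)$ and $\vp_1(y)=\pi_j(\tau P)$. Also
$\wt_2(y)=\la_j$. The operators $f_0$ and $f_1$ commute, and each raises $\wt_2$ by one. The weight
bound and~\eqref{eq:sigD} give
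\begin{equation} \label{eq:key}
	\pi_j(P)+\pi_j(\tau P)\le s-\la_j=\pi_j(P)+\pi_j(\sigD P).
\end{equation}
Both $\tau$ and $\sigD$ permute $\PP_\la$, so the two sides have the same sum over $\PP_\la$. Hence
equality holds for every $P$.

Thus $\tau P$ and $\sigD P$ have the same $p_j$ for $j\le\min(r,n-1)$. If $r=n$, they also have the same
$p_n$ by~\eqref{eq:wt1}, since both maps change the sign of $\wt_1$.
\end{proof}

\begin{theorem} \label{thm:B}
For $r=n$ in type $B_n^{(1)}$ we have $S\tau=\sigma S$, and hence $Se_0=e_0^2S$ on $B$.
\end{theorem}

\begin{proof}
Let $b\in B$ be $J'$-highest of weight $(*,\la/2)$, so that $\la_j\equiv s\pmod2$ for $j<n$. Then
$S(b)=\Phi(P)$ for some $P\in\PP_\la$ of type $A_{2n-1}^{(2)}$. Since $S$ doubles $\vp_1$,
Lemma~\ref{lem:pm} shows that $P$ lies in
\[
	\PP_\la^{\mathrm{ev}}=\{P\in\PP_\la\mid p_1,\dots,p_{n-1}\text{ are even}\}.
\]
This set is stable under $\sigD$.

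We check by counting that every element of $\PP_\la^{\mathrm{ev}}$ arises in this way. Its outer shape has
an even number of columns of each height less than $n$, so it is $2\La$ for some $\La$
in~\eqref{eq:decomp}. Fix $\La$ and put $a=\min(2\La_n,\la_{n-1})$. The map
$P\mapsto\kappa=\frac12(\nu_1,\dots,\nu_{n-1},2\nu_n-a)$ is a bijection from the diagrams in
$\PP_\la^{\mathrm{ev}}$ of outer shape $2\La$ to the vectors $\kappa\in(\frac s2+\Z)^n$ with
\[
	\La_1\ge\kappa_1\ge\La_2\ge\dots\ge\La_n\ge|\kappa_n|,\qquad
	\kappa_1\ge\tfrac{\la_1}2\ge\kappa_2\ge\dots\ge\tfrac{\la_{n-1}}2\ge|\kappa_n|.
\]
By the branching rules for $\mathfrak{so}_{2n+1}\supset\mathfrak{so}_{2n}\supset\mathfrak{so}_{2n-1}$
\cite[Section 25.3]{FH}, these vectors count the $J'$-highest elements of weight $(*,\la/2)$ in $B(\La)$.

So $\tau$ and $\sigD$ both permute $\PP_\la^{\mathrm{ev}}$. The weight bound in $B$ is now $s/2$, and after
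doubling it gives~\eqref{eq:key} again. The proof ends as for Theorem~\ref{thm:DBA}.
\end{proof}

\subsection{Identification for types $C_n^{(1)}$, $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$}
In these types $\alpha_0=-d_0\epsilon_1$ and $\alpha_n=d_n\epsilon_n$, with $(d_0,d_n)=(2,2)$, $(1,1)$,
$(1,2)$, respectively. We also allow $(2,1)$, which is $A_{2n}^{(2)}$ labeled backwards.

\begin{definition}
A regular crystal is \emph{rectangular of size $(r,s)$} if the following hold.
\begin{enumerate}
\item[(a)] The weights of its $I_0$-highest elements are the partitions $\La\subset(s^r)$ with
$\La_j\equiv s\pmod{d_0}$ for $j\le r$, each occurring once.
\item[(b)] The weights of its $I_n$-lowest elements, read backwards, are the partitions
$\La\subset(s^r)$ with $\La_j\equiv s\pmod{d_n}$ for $j\le r$, each occurring once.
\end{enumerate}
\end{definition}

If $d_0=d_n$, then $I_0$ and $I_n$ generate the same root system, so (b) follows from (a) by comparing
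characters. Hence $B$ is rectangular of size $(r,s)$ in all three types. The definition is preserved by
the \emph{mirror symmetry}, which exchanges $e_i$ with $f_{n-i}$, exchanges $d_0$ with $d_n$, and reads
weights backwards.

\begin{lemma} \label{lem:Y}
For $1\le r\le n$, the set $Y^{r,s}$ is a rectangular crystal of size $(r,s)$ and type $C_n^{(1)}$, with
$\vp_0=\hat\vp_1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:DBA} the ambient crystal is regular. The involution $\sigma$ exchanges the commuting
operators $\hat e_0,\hat e_1$ and commutes with the others. So $Y^{r,s}$ is stable under all $e_i$ and $f_i$,
we have $\vp_0=\hat\vp_0=\hat\vp_1$ on it, and operators at nonadjacent nodes commute. It is regular
for $I_n$ by (F). Its $I_0$-components are the ambient $\{2,\dots,n+1\}$-components whose diagram is
fixed by $\sigD$. By~\eqref{eq:sigD}, the set $\PP_\la$ contains one fixed diagram if $\la_{j-1}-\la_j$ is even
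for all $j\le r$, and none otherwise. This gives regularity and (a).
\end{proof}

Let $C$ be a $J$-component of a rectangular crystal, with highest element $t$ of weight $\mu$. The
elements $wt$ with $w\in S_n=\langle\sr_1,\dots,\sr_{n-1}\rangle$ are the \emph{extremal} elements of $C$.
By (R1), $\vp_0(wt)$ depends only on $w^{-1}(1)$, and $\ve_n(wt)$ depends only on $w^{-1}(n)$. So we may
define
\[
	\vp^{(j)}(C)=\vp_0(wt)\ \text{ if }w(j)=1,\qquad \ve^{(j)}(C)=\ve_n(wt)\ \text{ if }w(j)=n.
\]
Both sequences weakly increase with $j$, again by (R1). The mirror symmetry exchanges them and
preserves $\mu$. Note that $\ve^{(n)}(C)=0$ means that $t$ is $I_0$-highest, and $\vp^{(n)}(C)=0$ means
that the lowest element of $C$ is $I_n$-lowest. Call $C$ \emph{thin} if
\[
	\ve^{(n-1)}(C)=\vp^{(n-1)}(C)=0.
\]

\begin{lemma} \label{lem:thin}
In a rectangular crystal of size $(r,s)$, let $C$ be a thin $J$-component of highest weight $\mu$, lying
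in the $I_0$-component $B(\La)$.
\begin{enumerate}
\item $C$ is the only thin $J$-component of highest weight $\mu$ in $B(\La)$, and
$|\La|=|\mu|+d_n\ve^{(n)}(C)$.
\item $\La_j=s$ for all $j\le\min(r,n-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_\La$ be the $J$-component of $u_\La$, and put $t^*=e_n^{\max}t$.

(1) The element $\cyc t$ is $J'$-highest, because $\ve_n(\cyc t)=\ve^{(n-1)}(C)=0$. By (R3),
\[
	u_\La=e_1^{\max}\cdots e_{n-1}^{\max}e_n^{\max}e_{n-1}^{\max}\cdots e_1^{\max}\cyc t
	=e_1^{\max}\cdots e_{n-1}^{\max}t^*.
\]
So $t^*\in C_\La$, which gives the formula for $|\La|$. Moreover $t^*$ is $\{1,\dots,n-2\}$-highest of
weight $(\mu_1,\dots,\mu_{n-1},*)$. The branching from $GL_n$ to $GL_{n-1}$ is multiplicity-free, so $\La$
and $\mu$ determine $t^*$, and hence $t$.

(2) We first show that $\vp^{(n-1)}(C_\La)=0$. Let $w$ be the longest element of
$\langle\sr_1,\dots,\sr_{n-2}\rangle$, and put $x=f_2^{\max}\cdots f_{n-1}^{\max}wt^*$. By (R1),
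\[
	\vp_0(x)=\vp_0(wt^*)=\vp_0(wt)=\vp^{(n-1)}(C)=0.
\]
Since $wt^*$ is $\{1,\dots,n-2\}$-lowest, (R3) shows that $\ell=f_1^{\max}x$ is the lowest element of $C_\La$.
Hence $\vp^{(n-1)}(C_\La)=\vp_0(\sr_1\ell)=\vp_0(e_1^{\max}x)\le\vp_0(x)=0$.

Now suppose that $j\le\min(r,n-1)$ is the first index with $\La_j<s$. Let $\La^+$ be $\La$ with $\La_j$
replaced by $s$, and let $k=(s-\La_j)/d_0>0$. Since $\wt_1(u_{\La^+})=s$, the element $b=e_0^ku_{\La^+}$
exists. It is $J'$-highest of weight $(\La_j,s^{j-1},\La_{j+1},\dots,\La_n)$. By the weight bound,
\[
	b':=e_{j-1}^{\max}\cdots e_1^{\max}b=\sr_{j-1}\cdots\sr_1b,
\]
and this element has weight $\La$. It is killed by $e_i$ for $i<j$ by the weight bound, and for $i>j$
by (R1). Finally,
\[
	\ve_j(b')=\ve_1(e_0^k\sr_2\cdots\sr_ju_{\La^+})=0.
\]
The first equality is Lemma~\ref{lem:A2}. The second is the mirror image of Lemma~\ref{lem:C2}, applied
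to the $\{0,1\}$-component of $\sr_2\cdots\sr_ju_{\La^+}$: the weight of this element begins with
$(s,\La_{j+1})$, and $e_0^k$ changes this to $(\La_j,\La_{j+1})$. Therefore $b'=u_\La$, and
$\vp^{(n-1)}(C_\La)\ge\vp^{(j)}(C_\La)=\vp_0(b)\ge k>0$. This is a contradiction.
\end{proof}

Put $\gamma=1$ in type $C_n^{(1)}$ and $\gamma=2$ in the other two types. Let $Y=Y^{r,\gamma s}$ and
$(m_0,\dots,m_n)=(1,\gamma,\dots,\gamma,\gamma d_n/2)$. By Lemma~\ref{lem:Y} and (S), for $k=0$ and
$k=n$ there is an injection $\Psi_k:B\to Y$ that multiplies weights by $\gamma$ and satisfies
\[
	\Psi_ke_i=e_i^{m_i}\Psi_k,\qquad \Psi_kf_i=f_i^{m_i}\Psi_k,\qquad
	\ve_i\Psi_k=m_i\ve_i,\qquad\vp_i\Psi_k=m_i\vp_i\qquad(i\in I_k).
\]
In type $C_n^{(1)}$ these maps are bijections. In the other two types $\Psi_0$ is the map $S$ that
defines the model.

\begin{theorem} \label{thm:CDA}
We have $\Psi_0=\Psi_n$. Hence $\Psi_0$ commutes with $e_0$ and $f_0$, and $V^{r,s}\cong B^{r,s}$.
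\end{theorem}

For $r=n$ the proof uses the following special case, which is proved independently in
Section~\ref{subsec:face}.

\begin{lemma} \label{lem:face}
For $r=n$ in type $A_{2n}^{(2)}$, the maps $\Psi_0$ and $\Psi_n$ agree on all elements of weight
$(*,\pm s,\dots,\pm s)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:CDA}]
On a $J$-component of $B$ the two maps agree everywhere or nowhere. Suppose that they disagree on
$C$, with highest element $t$ of weight $\mu$, and choose $C$ with $|\mu|$ maximal. Both $e_n$ and $f_0$
raise $|\wt|$, so the maps agree on $e_nb$, $f_0b$ and $f_0e_nb$ for $b\in C$. Let $C_0\ne C_n$ be the
$J$-components of $Y$ with highest elements $\Psi_0t$ and $\Psi_nt$. Both have highest weight $\gamma\mu$, and
\begin{equation} \label{eq:transfer}
	\ve^{(j)}(C_0)=m_n\ve^{(j)}(C),\qquad \vp^{(j)}(C_n)=\vp^{(j)}(C).
\end{equation}

\emph{Step 1. Each of $C,C_0,C_n$ satisfies $\vp^{(j)}\ve^{(k)}=0$ for $j\ne k$.}
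Let $b\in C$. If $\ve_n(b)>0$, then
\[
	\vp_0(\Psi_0b)=\vp_0(\Psi_0e_nb)=\vp_0(\Psi_ne_nb)=\vp_0(b).
\]
In the same way, $\vp_0(b)>0$ implies $\ve_n(\Psi_nb)=m_n\ve_n(b)$. So if $\vp_0$ and $\ve_n$ are both
positive on one of $b,\Psi_0b,\Psi_nb$, they are both positive on $b$. In that case
\[
	f_0e_n^{m_n}\Psi_0b=\Psi_n(f_0e_nb)=\Psi_0(e_nf_0b)=e_n^{m_n}f_0\Psi_nb,
\]
so $\Psi_0b=\Psi_nb$, contrary to the choice of $C$. Now take $b=wt$ with $w(j)=1$ and $w(k)=n$.

\emph{Step 2. $C$ is thin.}
If $\ve^{(n-1)}(C)>0$, then Step 1 and~\eqref{eq:transfer} give $\vp^{(n)}(C_0)=0$ and
$\vp^{(n)}(C_n)=\vp^{(n)}(C)=0$. Then $C_0$ and $C_n$ contain $I_n$-lowest elements of the same weight,
contradicting (b). By mirror symmetry $\vp^{(n-1)}(C)=0$ as well.

\emph{Step 3. $C_0$ and $C_n$ are thin.}
By mirror symmetry it suffices to treat $C_0$. We have $\ve^{(n-1)}(C_0)=0$ by~\eqref{eq:transfer}.
Suppose that $\vp^{(n-1)}(C_0)>0$. Then $\ve^{(n)}(C_0)=0$ by Step 1, so $t$ is $I_0$-highest.
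Lemma~\ref{lem:thin}, applied to $C$, gives $\mu_j=s$ for $j\le\min(r,n-1)$. If $r<n$, then $\gamma\mu$
is the full rectangle. This weight occurs only once in $Y$, contradicting $C_0\ne C_n$. If $r=n$, then
$\mu_{n-1}=s$, and the weight bound gives the contradiction $\vp^{(n-1)}(C_0)=0$.

\emph{Step 4. The case $r<n$.}
By Lemma~\ref{lem:thin}(2), both $C_0$ and $C_n$ lie in the $I_0$-component of $Y$ indexed by the full
rectangle. By Lemma~\ref{lem:thin}(1) they coincide. This contradiction finishes the proof for $r<n$.

\emph{Step 5. The case $r=n$ of type $A_{2n}^{(2)}$.}
By the mirror image of Lemma~\ref{lem:thin}, a thin component of $Y$ is determined by its highest weight
and $\vp^{(n)}$. So it suffices to prove $\vp^{(n)}(C_0)=\vp^{(n)}(C_n)$. With $z=\cyc t$, this says that
$\vp_0(\Psi_0z)=\vp_0(z)$.

As $C$ is thin, $z$ is $J'$-highest, say $z=\Phi(P)$. By Lemma~\ref{lem:thin} the outer shape of $P$ is
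$(s^{n-1},*)$. The extremal element $\sr_2\cdots\sr_{n-1}z$ has weight $(\mu_n,\mu_{n-1},\dots)$, so $f_1$
kills it. By Lemma~\ref{lem:pm}, every $+$ of $P$ lies in row $n$. Hence
\[
	z=(1,\dots,n)^a\,(2,\dots,n,\ol1)^c\,(2,\dots,n)^d\,(2,\dots,n-1,\ol1)^k
\]
with $a+c+d+k=s$. By (R4), the element $\ol z=\sr_2\cdots\sr_nz$ is
\[
	\ol z=(1,3,\dots,n,\ol2)^a\,(3,\dots,n,\ol2,\ol1)^c\,(3,\dots,n,\ol2)^d\,(3,\dots,n,\ol1)^k.
\]
Its $1$-signature begins with $k$ minus signs. So $e_1^k\ol z$ exists, and it has weight
$(*,-s,s^{n-2})$. By Lemma~\ref{lem:face} the two maps agree on $e_1^k\ol z$, hence on $\ol z$. Therefore
\[
	\vp_0(\Psi_0z)=\vp_0(\Psi_0\ol z)=\vp_0(\Psi_n\ol z)=\vp_0(\ol z)=\vp_0(z).\qedhere
\]
\end{proof}

\subsection{Some values of $\vp_0$ for type $A_{2n}^{(2)}$}
\label{subsec:face}
Let $r=n$. In both $B$ and $Y$, the elements of weight $(s^{n-1},m)$, respectively $((2s)^{n-1},m)$, are
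\[
	b_{x,y}=f_n^{\,y}u_\La\qquad(x,y\ge0,\ x-y=m),
\]
where $\La$ is a highest weight with $n-1$ full rows and $\La_n=x+y$. We shall prove
\begin{align}
	\vp_0(\cyc b_{x,y})&=s-m-2\min(x,y)&&\text{in }B, \label{eq:faceB}\\
	\vp_0(\cyc b_{x,y})&=s-m/2-\min(x,y)&&\text{in }Y. \label{eq:faceY}
\end{align}
These formulas imply Lemma~\ref{lem:face}. Indeed, $\Psi_0b_{x,y}=b_{2x,2y}$, and the Weyl group of $J'$
preserves $\vp_0$. So for $z\in B$ of weight $(*,\pm s,\dots,\pm s)$ we get
$\vp_0(\Psi_0z)=\vp_0(z)=\vp_0(\Psi_nz)$. By~\eqref{eq:faceY}, $\vp_0$ separates the elements of $Y$ of
weight $2\wt(z)$.

\begin{proof}[Proof of \eqref{eq:faceY}]
Put $N=n+1$ and $k=s-(x+y)/2$. The fixed diagram of inner shape $\La$ has $k$ signs $+$ and $k$ signs
$-$, all in row $n$. Applying $\Phi$ and then $\hat f_N^{\,y}$, we find
\[
	b_{x,y}=(1,\dots,n)^k\,(2,\dots,N)^x\,(2,\dots,n,\ol N)^y\,(2,\dots,n,\ol1)^k.
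\]
In the ambient crystal $\cyc$ acts as $\hat\sr_2\cdots\hat\sr_n$. By (R4),
\[
	\cyc b_{x,y}=(1,3,\dots,N)^k\,(2,\dots,N)^x\,(3,\dots,N,\ol2)^y\,(3,\dots,N,\ol1)^k.
\]
The $1$-signature is $-^k+^y-^x+^k$, so $\vp_0=\hat\vp_1=k+\max(y-x,0)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:faceB}]
We again prove an inequality and then count. Let $W=W_s^{(n)}$, with Chevalley generators $E_i,F_i$.
Normalize $q$ so that $q_0=q$; then $q_n=q^4$. Let $A$ be the ring of rational functions regular at
$q=0$, and let $L\subset W$ be the crystal lattice.

Write a weight vector as $v=\sum_kF_0^{(k)}v_k$ with $E_0v_k=0$, omitting zero terms. Then $v\in L$ if
and only if all $v_k\in L$, and if $v$ represents $b\in B$, then $v_{\ve_0(b)}\notin qL$
\cite[Section 2.3]{Ka91}. Now $F_0v=\sum_k[k+1]_qF_0^{(k+1)}v_k$, the number $[k+1]_q$ has a pole of
order $k$, and $k\le s+\wt_1(v)$ by the weight bound. This gives two facts.
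\begin{enumerate}
\item[(i)] If $v\in L$, then $F_0v\in q^{-s-\wt_1(v)}L$.
\item[(ii)] If $v$ represents $b$, $\vp_0(b)>0$ and $F_0v\in q^{-a}L$, then $\ve_0(b)\le a$.
\end{enumerate}

Let $W_m$ be the weight space of weight $(s^{n-1},m)$, and put $N=s-m$. On $W_m$ consider
$T=F_1^{(N)}\cdots F_{n-1}^{(N)}$. By the weight bound, each factor carries highest vectors of its
$U_q(\mathfrak{sl}_2)$ to lowest vectors. So $T$ is an isomorphism onto the weight space of weight
$(m,s^{n-1})$, with inverse $E_{n-1}^{(N)}\cdots E_1^{(N)}$. Both maps preserve $L$, and $T$ induces $\cyc$
on $B$.

Put $G=T^{-1}F_0T:W_m\to W_{m+1}$. We have $[E_i,F_j]=0$ for $i\ne j$, and
$E_i^{(N-1)}F_i^{(N)}v=F_iv$ for a highest vector $v$ of $i$-weight $N\ge1$. Hence
\[
	G=E_{n-1}^{(N-1)}\cdots E_1^{(N-1)}F_0F_1^{(N)}\cdots F_{n-1}^{(N)}=F_0F_1\cdots F_{n-1}.
\]
For $N=0$ both $G$ and $F_0F_1\cdots F_{n-1}$ vanish. It follows that $G$ commutes with $E_n$.

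Under $E_n$ and $F_n$, the space $\bigoplus_mW_m$ is the sum of the irreducible modules of highest
weights $l=0,1,\dots,s$, each taken once. Let $v_{0,l}\in L$ be a lowest vector representing $b_{0,l}$.
The vectors $v_{x,y}=E_n^{(x)}v_{0,x+y}$ represent the $b_{x,y}$ and form an $A$-basis of the part of $L$
in this space. We put $v_{x,y}=0$ if $y<0$ or $x+y>s$.

Fix $l$. The vector $Gv_{0,l}$ lies in $W_{1-l}$ and is killed by $E_n^{l+1}$, so it equals
$\xi v_{0,l-1}+\eta v_{1,l}$ for some scalars $\xi,\eta$. We take the coefficient of a zero vector to be zero.
Applying $E_n^{(x)}$ gives
\[
	Gv_{x,y}=\xi\,v_{x,y-1}+\eta\,[x+1]_{q^4}\,v_{x+1,y}\qquad(x+y=l).
\]
Fact (i) for $x=0$ gives $\xi\in q^{l-s}A$, and for $x=l$ it gives $\eta\in q^{3l-s}A$. Therefore
$Gv_{x,y}\in q^{-a}L$ with $a=\max(s-l,\,s+x-3y)$. By (ii) and $\vp_0=\ve_0-2m$, we obtain
\begin{equation} \label{eq:upper}
	\vp_0(\cyc b_{x,y})\le a-2m=s-m-2\min(x,y).
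\end{equation}
The right side is nonnegative, so this also holds when $\vp_0=0$.

The elements $\cyc b_{x,y}$ are all the elements of weight $(*,s^{n-1})$, so they form a union of
$0$-strings. Those with $\wt_1=m$ are indexed by $j=\min(x,y)$, where $0\le j\le(s-|m|)/2$. It follows
that there is exactly one string for each $0\le j\le s/2$, running from $\wt_1=2j-s$ to $\wt_1=s-2j$.
So for fixed $m$ the values of $\vp_0$ are the numbers $s-m-2j$ with $0\le j\le(s-|m|)/2$. These are
also the values of the right side of~\eqref{eq:upper}, and equality follows.
\end{proof}

\begin{remark} \label{rem:gap}
In the arXiv version of~\cite{FOS}, the case $r=n$ of type $A_{2n}^{(2)}$ relies on Corollary~3.3 of that
paper. It asserts that two $J$-lowest tableaux of equal weight, which occupy the same position in
isomorphic $J'$-components, differ only in boxes containing $\ol1$. This can fail when a column
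$(1,\dots,n)$ is present. For $n=s=2$, the tableaux $(2)(2)$ and $(1,2)(2,\ol1)$ are both $J$-lowest and
$J'$-highest of weight $(0,2)$. They are $\cyc b_{0,0}$ and $\cyc b_{1,1}$, and~\eqref{eq:faceB}
distinguishes them.
\end{remark}

\section{Exceptional nodes}
\label{sec:exceptional}

At an exceptional node $V^{r,s}=B(s\varpi_r)$ as a $\geh_0$-crystal. By the classical branching rules, its
$J'$-highest elements have pairwise distinct weights. The definitions in \cite[Section 6]{FOS} label
these elements by $\pm$-diagrams. We restate the definitions in terms of weights.

\subsection{The node $n$ for types $C_n^{(1)}$, $D_{n+1}^{(2)}$}
In the model, $e_0$ commutes with $e_i,f_i$ for $i\in J'$. It sends the $J'$-highest element of weight
$\mu$ to the one of weight $\mu+\alpha_0$ if there is one, and to $\emptyset$ otherwise.

\begin{theorem} \label{thm:exCD}
The operator $e_0$ of $B^{n,s}$ obeys this rule.
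\end{theorem}

\begin{proof}
By (R1), $e_0$ commutes with the operators of $J'$, and the $J'$-highest elements form a union of
$0$-strings. Suppose that both $\mu$ and $\mu+\alpha_0$ occur among their weights. The two strings through
these elements are symmetric about $\wt_1=0$, so they have a weight in common. Hence they coincide.
\end{proof}

\subsection{The nodes $n-1$, $n$ for type $D_n^{(1)}$}
In the model $e_0=\sigma e_1\sigma$. Here $\sigma:V^{n,s}\leftrightarrow V^{n-1,s}$ is the involution that
commutes with $e_i,f_i$ for $i\in J'$ and acts on weights by $\iota$.

\begin{theorem} \label{thm:exD}
We have $e_0=\sigma e_1\sigma$ on $B^{n,s}\sqcup B^{n-1,s}$.
\end{theorem}

\begin{proof}
The map $\iota$ exchanges the characters of $B(s\varpi_n)$ and $B(s\varpi_{n-1})$. By regularity there is a
bijection $\tau$ that exchanges $B^{n,s}$ and $B^{n-1,s}$ and satisfies~\eqref{eq:tau}. In each of the two
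crystals a $J'$-highest element is determined by its weight, so $\tau=\sigma$.
\end{proof}

Theorems~\ref{thm:A}, \ref{thm:DBA}, \ref{thm:B}, \ref{thm:CDA}, \ref{thm:exCD} and~\ref{thm:exD}
together prove Theorem~\ref{thm:main}.

\end{document}
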